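\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PRG}{\textup{\textsc{CascadePRG}}}

\title{Linear-Seed Pseudorandom Hashing for Space-bounded Computation\\ in Doubly Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a pseudorandom generator for space-bounded computation whose output can be accessed very quickly at any position. For every constant $\varepsilon>0$, the generator, \PRG, expands $O(S+R^{\varepsilon})$ random bits into $R$ words that fool space $S$ with error $1/\poly(R)$. Each word is computed in worst-case time $O(\log\log R)$ on a Word RAM. For $S=R^{\Omega(1)}$ the seed length is optimal, and earlier generators with a near-linear seed needed polylogarithmic time.
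\begin{itemize}
\item With a seed that is $R^{1/k}$ times longer, the time is $O(\log k)$. At comparable seed length, HashPRG of Kacham, Pagh, Thorup and Woodruff (FOCS 2023) evaluates $k$ hash functions on $\Theta(S)$-bit strings. Our generator keeps the symmetry of HashPRG.
\item Every linear sketch of size $d^{\Omega(1)}$ with independent columns can be derandomized with a constant factor overhead in space and $O(\log\log d)$ time per random word.
\end{itemize}
The error of HashPRG is exponentially small in $S$, and ours is not. This difference is necessary, since exponentially small error forces time $\Omega(k)$.
\end{abstract}

\section{Introduction}

A streaming algorithm is often easiest to analyze when its hash functions are fully random. For linear sketches, Indyk~\cite{Ind06} showed how to remove this assumption afterwards. The sketch does not depend on the order of the updates, so one may pretend that they arrive sorted. The algorithm then reads its random string once, and a generator for space-bounded computation can supply that string.

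The real updates are not sorted, so the algorithm has to store the seed and recompute an arbitrary word of the string whenever it needs one. The seed length is added to the space, and the time to compute a word is added to the update time. For a sketch of $S$ bits one would like a seed of $O(S)$ bits and a very small access time.

Kacham, Pagh, Thorup and Woodruff~\cite{KPTW23} introduced HashPRG, a variant of Nisan's generator~\cite{Nis92} with a parameter $k$. To produce $R$ words of $w$ bits it uses a seed of $O(k(Rw/S)^{1/k}S)$ bits, and an access evaluates $k$ hash functions on $\Theta(S)$-bit strings. This takes time $O(k)$ when $S=O(w)$. Accordingly, their applications rest on arguments, specific to each problem, that it is enough to fool a test using $O(1)$ words. For large $S$, the fastest generator we know of with a near-linear seed is that of Kapralov, Mousavifar, Musco, Musco and Nouri~\cite{KMM19}, which takes polylogarithmic time per bit.

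\subsection{Our Results}

We work on a Word RAM with word size $w=\Theta(\log R)$.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:informal}
Let $S\ge R^{\Omega(1)}$ and $2\le k\le\log R$. There is a generator with a seed of $O(R^{1/k}S)$ bits whose $R$ output words fool space $S$ with error $1/\poly(R)$. Any output word can be computed in time $O(\log k)$. In particular, a seed of $O(S)$ bits allows time $O(\log\log R)$.
\end{theorem}

Compared with HashPRG, the time no longer depends on $S$, and its dependence on $k$ is exponentially better. A seed of $\Omega(S)$ bits is needed whenever $S\le Rw$, because a test can store the first $S$ output bits. The output distribution is invariant under replacing every index $i$ by $i\oplus a$, which is the symmetry used in~\cite{KPTW23}. Table~\ref{tab:compare} compares the generators.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
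\toprule
Generator & Seed length in bits & Access time & Error\\
\midrule
Nisan~\cite{Nis92} & $O(S\log R)$ & $O(\log R)$ hashes of $\Theta(S)$ bits & $2^{-\Omega(S)}$\\
Nisan--Zuckerman~\cite{NZ96} & $O(S)$ & $\poly(S)$ & $2^{-S^{\Omega(1)}}$\\
Kapralov et al.~\cite{KMM19} & $S\polylog S$ & $\polylog S$ & $1/\poly(R)$\\
HashPRG~\cite{KPTW23} & $O(k(Rw/S)^{1/k}S)$ & $k$ hashes of $\Theta(S)$ bits & $2^{-\Omega(S)}$\\
\PRG & $O(R^{1/k}S)$ & $O(\log k)$ & $1/\poly(R)$\\
\PRG, $k=\log R$ & $O(S)$ & $O(\log\log R)$ & $1/\poly(R)$\\
\bottomrule
\end{tabular}
\caption{Generators of $R=\poly(S)$ words for space $S$.}\label{tab:compare}
\end{table}

The speedup is possible only because we allow a larger error than HashPRG does. The next statement follows from Siegel's cell sampling argument~\cite{Sie04}.

\begin{theorem}[Informal, see Theorem~\ref{thm:lower}]
Let $R^{\Omega(1)}\le S\le R^{1-\Omega(1)}$ and $k\le\log R$. A generator with a seed of $O(R^{1/k}S)$ bits and error $2^{-\Omega(S)}$ needs time $\Omega(k)$.
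\end{theorem}

The best one could hope for is a seed of $O(S)$ bits together with time $O(1)$. We obtain each of the two separately, and we neither prove nor refute that they can hold together. For $S=R^{o(1)}$ our seed has an additive term $R^{\varepsilon}$, so we do not improve on HashPRG when the seed must have length $R^{o(1)}$.

\paragraph{Applications.}
Since \PRG{} fools the whole sketch, using it requires no knowledge of why the sketch works.

\begin{theorem}[Informal, see Theorem~\ref{thm:sketch}]
A linear sketch of a $d$-dimensional vector that has independent columns and occupies $S\ge d^{\Omega(1)}$ bits can be maintained in $O(S)$ bits, including all randomness, with $O(\log\log d)$ time for each random word that an update reads.
\end{theorem}

\subsection{Previous Work}

\paragraph{Generators with random access.}
Nisan and Zuckerman~\cite{NZ96} store a table of $O(S)$ bits and repeatedly apply an extractor to it with fresh short seeds. Armoni~\cite{Arm98} generates those seeds recursively. We use both ideas. Kapralov et al.~\cite{KMM19} instantiate the Nisan--Zuckerman generator with a locally computable extractor. Their basic generator takes time $O(\log^2S)$ per bit, and their generator for $S^q$ bits takes time $\log^{O(q)}S$. It is still the tool used in recent work on fast sketching~\cite{LMW26}. Garg, Kothari and Raz~\cite{GKR20} study Goldreich's local generator against space-bounded tests when each output has its own random probe positions, which would be too many to store in our setting. The recently announced proof of $\mathsf{L}=\mathsf{BPL}$~\cite{Ope26} addresses a different question, the space needed for deterministic simulation.

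\paragraph{Hashing.}
Siegel~\cite{Sie04} showed that a highly independent hash function stored in linear space needs logarithmic evaluation time. Pagh and Pagh~\cite{PP08} avoid this bound by asking for uniformity on one fixed set, with polynomially small failure probability. A space-bounded test reads the entire output, so their guarantee does not cover it.

\paragraph{Related techniques.}
Raz and Reingold~\cite{RR99} observed that the cost of recycling randomness depends on the information held by the state rather than on its length. Noise is used against bounded memory in~\cite{FK18,GKLR21}. Our weights are pointwise versions of the terms in the information cost of Braverman, Garg and Woodruff~\cite{BGW20}, and our flags resemble the tampering model of~\cite{ACMPS14}. The weak pads follow the sample-then-extract method~\cite{NZ96,Vad04}, with shifted windows as in~\cite{ADR02}. The final pad uses a local small-bias string in the style of~\cite{MST06} as an extractor, as in~\cite{GW97}. What is new here is the cascade of pads and its analysis.

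\subsection{Technical Overview}

\paragraph{Weak pads.}
Suppose that the state of the test holds a $\psi$ fraction of the information in a random table. If each output word is a hash of two random cells, then only about a $\psi^2$ fraction of the output is predictable. We call such a string a weak pad. With a table of $O(S)$ bits, $\psi$ is a constant, and it would take $\Theta(\log R)$ probes to make the predictable fraction negligible in this way.

\paragraph{The cascade.}
Instead we XOR weak pads from several independent tables. Suppose that the first few pads leave a $\rho$ fraction of the bits predictable. The other bits are masked and say nothing about the remaining tables. If the test cannot tell the two kinds of bits apart, then only a $\rho$ fraction of what it remembers should be useful. It therefore holds $O(\rho S)$ bits of information about the remaining tables, instead of $S$. The next table can then be smaller than the previous one and still reduce $\rho$ to $\rho^{3/2}$. After $O(\log\log R)$ tables $\rho$ is polynomially small, and a final pad removes what is left.

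\paragraph{Breaking the circularity.}
The test cannot locate the predictable bits because the output looks uniform, and the output looks uniform because the test has little information. To turn this into a proof, we give each bit a weight that measures how much it contributed to a later state. We stop the process as soon as the predictable bits carry too much weight. The stopped process has little information by construction. By induction over the tables it is pseudorandom, even to an observer who records several states. Each term in a moment of the weight involves only a few states, so we can bound the moments and conclude that the process almost never stops. The observer needs more states at each level, but their number grows only exponentially, while $\rho$ falls doubly exponentially.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\log$ has base two. The letter $U$ denotes a fresh uniform string. Distances between distributions are total variation distances. A random variable has \emph{deficiency} at most $\Delta$ if no value is more than $2^{\Delta}$ times as likely as under the uniform distribution. For a random bit string $Y$ and a random variable $Z$, let
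\[
\bias_i(Y\mid Z)=\E\,\bigl|\E[(-1)^{Y_i}\mid Y_{<i},Z]\bigr|,
\]
and let $\bias(Y\mid Z)$ be the average over $i$. Adding information to $Z$ cannot decrease a bias. By a hybrid argument, $Y$ is within $\sum_i\bias_i(Y\mid Z)$ of uniform.

\paragraph{Model of Computation.}
We use the Word RAM with multiplication and word size $\log R\le w=O(\log R)$. A \emph{space-$S$ machine} has at most $2^S$ states and a fixed start state. It reads a string once, one symbol per step, with arbitrary transition functions that may depend on the step. Symbols are words unless stated otherwise. A generator \emph{fools} the machine with error $\delta$ if the final state on the generator's output is within $\delta$ of the final state on a uniform string.

Let $\mathcal H$ be Dietzfelbinger's 2-wise independent family of functions from $16w$ bits to $w$ bits~\cite{Die96}. A member is described by $O(1)$ random words and evaluated in time $O(1)$. We use the leftover hash lemma in the following form.

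\begin{lemma}[\cite{ILL89}]\label{lem:lhl}
Let $\mu$ be a measure on $\bits^{16w}$ of total mass $|\mu|\le1$ that gives each point mass at most $\eta$. Then
$\E_{h\sim\mathcal H}\sum_{y}\bigl|\mu(h^{-1}(y))-2^{-w}|\mu|\bigr|\le\sqrt{2^w\eta}$.
\end{lemma}

\section{\PRG}

\begin{theorem}\label{thm:main}
Fix constants $\varepsilon,c>0$. For all $S\ge1$, $R\ge2$ and $1\le k\le\log R$ there is a generator that maps $O(R^{1/k}(S+R^{\varepsilon}))$ uniform bits to $R$ words and fools every space-$S$ machine with error $R^{-c}$. Any output word can be computed from the seed in worst-case time $O(\log(k+1))$. If $R$ is a power of two, then for every $a\in\{0,\dots,R-1\}$ the output distribution is invariant under the permutation $i\mapsto i\oplus a$ of the indices $0,\dots,R-1$.
\end{theorem}

Hidden constants may depend on $\varepsilon$ and $c$. By rounding up, we assume that $R$ and $w$ are powers of two. We also assume that $\varepsilon\le1$ and $S\ge R^{\varepsilon}$. If $S>Rw$, or if $R$ is bounded by a constant, the generator can output its seed. So we assume that $S\le Rw$ and that $R$ is sufficiently large.

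\subsection{\PRG{} Construction}

We first build a \emph{block generator}. It keeps some random tables and turns a short \emph{block seed} into a block of $N$ bits.

\paragraph{Parameters.}
Let $\gamma=\varepsilon/100$ and let $\kappa\ge(2c+14)/\gamma$ be a constant even integer. Let $g$ be the power of two in $[R^{\gamma},2R^{\gamma})$, and put $N=g^7w/2$. Then $R^{\gamma}\le N\le R^{0.08}$ and $S\ge N^{10}$. Put $\Lambda=R^{1/k}\ge2$ and define
\[
\rho_1=1,\qquad \rho_{l+1}=\max\{\rho_l^{3/2}/\Lambda,\;N^{-2}\},\qquad t_l=\kappa^l,\qquad \Delta_l=20\,t_l\rho_lS.
\]
Let $D$ be the least index with $\rho_{D+1}=N^{-2}$. For $l\le D$ we have
\begin{equation}\label{eq:rho}
\rho_l=\Lambda^{-2((3/2)^{l-1}-1)}.
\end{equation}
Hence $D=O(\log(k+1))$. For all $l\le D+1$ we have $t_l\le\polylog R$ and $\rho_lS\ge N^8$.

\paragraph{Tables.}
For $l\in[D+1]$ let $m_l$ be the least power of two with $m_lw\ge2\Delta_l/\sqrt{\rho_{l+1}}$. The table $T_l$ consists of two arrays $A,A'$, each with $2m_l$ cells of $8w$ random bits. Since $\rho_{l+1}\ge\rho_l^{3/2}/\Lambda$, the total number of bits is
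\begin{equation}\label{eq:size}
O\Bigl(\sqrt\Lambda\,S\sum_{l\le D+1}\kappa^l\rho_l^{1/4}\Bigr)=O(\sqrt\Lambda\,S).
\end{equation}
Indeed, the terms with $l\le D$ have a bounded sum by~\eqref{eq:rho}, and the last term is $t_{D+1}/\sqrt N\le1$. In particular $2m_l\le2^{2w}$.

A \emph{key} is a triple $z=(a,a',h)$, where $a,a'$ are uniform $2w$-bit integers and $h\sim\mathcal H$. Let $Y(T_l,z)$ be the string of $m_l$ words whose $i$th word, for $0\le i<m_l$, is
\[
h\bigl(A[(a\bmod m_l)+i],\;A'[(a'\bmod m_l)+i]\bigr).
\]

\paragraph{Weak pads.}
For $l\le D$ let $P_l$ be the least power of two with $P_l\ge8/\rho_{l+1}^2$. Note that $2NP_l\le32N^5\le m_lw$. Cut the first $2NP_l$ bits of $Y(T_l,z)$ into $P_l$ pieces of $2N$ bits. Given a uniform $\sigma_l\in[P_l]$, let $\pad_l$ be piece number $\sigma_l$. All $D$ weak pads use the same key $z$. By~\eqref{eq:rho}, the indices $\sigma_1,\dots,\sigma_D$ have $O(\log N)$ bits in total.

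\paragraph{The final pad.}
Along with the tables we store a uniformly random map $\Gamma:[g^7]\times[\kappa]\to[g^6]$. Identify $[g^7]$ with $[g^5]\times[g]\times[g]$. The string $\sigma_{D+1}$ consists of $g^6$ independent keys, arrays $V_1,\dots,V_\kappa$ of $g^6$ random words each, and two arrays $\alpha,\alpha'$ of $g^5\times g$ random words. Let $Y^*$ be the concatenation, over these $g^6$ keys $z'$, of the first $g$ words of $Y(T_{D+1},z')$. For $i=(i_0,i_1,i_2)$ put
\[
Z_i=\alpha[i_0,i_1]\,\alpha'[i_0,i_2]+\sum_{b=1}^{\kappa}V_b[\Gamma(i,b)],
\]
and let $\pad_{D+1}=Y^*+Z$. The arithmetic is word by word, modulo $2^w$. This pad also has $2N$ bits.

\paragraph{Blocks.}
A block seed is $(z,\sigma_1,\dots,\sigma_{D+1},o)$, where the \emph{offset} $o$ is uniform in $\{0,\dots,N-1\}$. The \emph{raw block} is
\[
r=\pad_1\oplus\dots\oplus\pad_{D+1},
\]
and the output block consists of bits $o+1,\dots,o+N$ of $r$. A block seed has $O(g^6)$ words and a block has $g^7/2$ words. Any word of the block can be computed in time $O(D)$, reading only $O(1)$ words of the block seed.

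\begin{lemma}\label{lem:block}
Let $n\le R$. The $n$ blocks obtained from one random choice of $T_1,\dots,T_{D+1},\Gamma$ and $n$ independent block seeds fool every space-$S$ machine over the alphabet $\bits^N$ with error $2R^{-c-1}$.
\end{lemma}

We prove the lemma in the next two subsections. It implies the theorem as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lengthen block seeds to $s=O(g^6)$ words, with $s$ a power of two. Then $s$ divides $B=g^7/2$. Let $G_0$ output $s$ uniform words. The generator $G_{i+1}$ has its own independent tables and map $\Gamma$. It cuts the output of $G_i$ into block seeds and outputs the corresponding blocks. Each round multiplies the length by $B/s\ge R^{\gamma/2}$, so the length first reaches $R$ at some round $i^*=O(1)$.

Write $G_i^{\oplus a}$ for the output of $G_i$ with its indices XORed by $a$. We claim that for $i\le i^*$ and every index $a$, it fools space-$S$ machines that read $s$ words per step, with error $2iR^{-c-1}$. This is clear for $i=0$. For $G_{i+1}$ write $a=a_1B+a_0$ with $a_0<B$. The blocks of $G_{i+1}^{\oplus a}$ arise from the block seeds in $G_i^{\oplus a_1s}$, followed by a fixed permutation inside each block. Fix the tables and the map of round $i+1$. A machine reading these blocks is then a space-$S$ machine reading block seeds. By induction we may replace the block seeds by independent ones, at a cost of $2iR^{-c-1}$. Averaging over the tables and the map, and applying Lemma~\ref{lem:block}, proves the claim.

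\PRG{} outputs the first $R$ words of $G_{i^*}^{\oplus a}$, where $a\in\{0,\dots,R-1\}$ is uniform and part of the seed. This gives the invariance, and the error is at most $2i^*R^{-c-1}\le R^{-c}$. The seed length follows from~\eqref{eq:size}, since each $\Gamma$ has $O(N)$ bits. A word of $G_{i+1}$ costs time $O(D)$ plus $O(1)$ accesses to $G_i$, so the total time is $O(D)$.
\end{proof}

\subsection{Analysis of the Pads}

\begin{lemma}\label{lem:weak}
Let $l\le D+1$. Suppose that $T_l$ is drawn from a distribution of deficiency at most $\Delta_l$, and that $z$ is an independent key. Then every bit of $Y(T_l,z)$ has bias at most $\rho_{l+1}/2$ given $z$.
\end{lemma}

\begin{proof}
Write $m=m_l$ and $\Delta=\Delta_l$. Call a cell \emph{predictable} if its value has conditional probability more than $2^{-4w}$, given the whole other array and the earlier cells of its own array. For each conditioning, fewer than $2^{4w}$ of the $2^{8w}$ values qualify. Let $b=\lceil\Delta/w\rceil$. The fraction of all tables in which $A$ has at least $b$ predictable cells is therefore at most $(2m)^b2^{-4wb}\le2^{-2\Delta}$. These tables have probability at most $2^{-\Delta}\le2^{-w}$. The same holds for $A'$.

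Fix an output word. Its two cells have independent positions, each uniform among $m$ choices. So the probability that both are predictable is at most $(\Delta/(mw))^2+2^{1-w}$.

Now fix the two positions, and condition on the cells that precede them in their respective arrays. Together with $h$, these cells determine all earlier output words. Any pair of values occurs with at least one of its cells unpredictable with conditional probability at most $2\cdot2^{-4w}$. By Lemma~\ref{lem:lhl}, the hash of this part of the distribution is within $2^{-w}$ of a multiple of the uniform distribution in $\ell_1$ norm, on average over $h$.

The bias of a bit of the word is the expectation of its sign times a sign determined by $z$ and the earlier bits. This product has mean zero for a uniform word. So the bias is at most $(\Delta/(mw))^2+3\cdot2^{-w}\le\rho_{l+1}/4+3/R\le\rho_{l+1}/2$.
\end{proof}

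The index $\sigma_l$ keeps a weak pad from being cancelled by a string that depends on the table and the key.

\begin{lemma}\label{lem:select}
In the setting of Lemma~\ref{lem:weak}, let $l\le D$ and let $e\in\bits^{2N}$ be arbitrarily correlated with $(T_l,z)$. If $\sigma_l$ is independent of $(T_l,z,e)$, then $\bias(e\oplus\pad_l\mid z)\le\rho_{l+1}$.
\end{lemma}

\begin{proof}
Let $Y$ consist of the first $2NP_l$ bits of $Y(T_l,z)$. Revealing $e$, $\sigma_l$ and the earlier pieces shows that $\bias(e\oplus\pad_l\mid z)\le\bias(Y\mid z,e)$. By Pinsker's inequality, with information measured in nats,
\[
\bias_i(Y\mid z,e)\le\bias_i(Y\mid z)+\sqrt{2I(Y_i;e\mid z,Y_{<i})}.
\]
By the chain rule, the information terms sum to at most $2N\ln2$. Averaging over $i$ and using concavity gives $\bias(Y\mid z,e)\le\rho_{l+1}/2+\sqrt{2/P_l}\le\rho_{l+1}$.
\end{proof}

Call $\Gamma$ \emph{good} if for every nonempty $I\subseteq[g^7]$ with $|I|\le g^5$ there is a $b$ such that $\Gamma(\cdot,b)$ takes some value exactly once on $I$.

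\begin{lemma}\label{lem:final}
The map $\Gamma$ is good with probability at least $1-R^{-c-1}$. Fix a good $\Gamma$. If $T_{D+1}$ has deficiency at most $\Delta_{D+1}-3N$ and $\sigma_{D+1}$ is independent of it, then $\pad_{D+1}$ is within $2^{1-g}$ of uniform.
\end{lemma}

\begin{proof}
Fix $b$ and a set $I$ of size $i\le g^5$. If no value is taken exactly once, then at least $i/2$ elements collide with an earlier element. This has probability at most $2^i(i/g^6)^{i/2}\le(4/g)^{i/2}$. So $\Gamma$ fails to be good with probability at most $\sum_{i\ge1}(g^7(4/g)^{\kappa/2})^i\le R^{-c-1}$.

Next we show that $|\E\chi(Z)|\le2^{-g^3}$ for every nontrivial character $\chi$ of $(\mathbb Z/2^w\mathbb Z)^{g^7}$. If $\chi$ involves at most $g^5$ coordinates, then some entry of some $V_b$ occurs in exactly one of them, and the expectation is zero. Otherwise $\chi$ involves at least $g^3$ values of $i_0$. Each contributes an independent factor $\E\exp(2\pi\mathrm i\,x^{\top}Cx'/2^w)=\Pr[Cx'=0]$, where $x,x'$ are uniform vectors and $C$ is a nonzero matrix. The kernel of $C$ is a proper subgroup, so the factor is at most $1/2$.

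Now view $Y^*$ as $g^6$ segments of $gw$ bits. Call a value of an initial sequence of segments \emph{rare} if it has probability below $2^{-3N}$. A rare value occurs with probability at most $g^62^{-N}$. Given a value that is not rare, the table has deficiency at most $\Delta_{D+1}$. By Lemma~\ref{lem:weak}, the next segment is then within $gwN^{-2}\le1/N$ of uniform.

When a segment takes a value of conditional probability $p$, mark it with probability $\max\{0,1-2^{-gw}/p\}$. The conditional probability of a mark equals the distance of the segment from uniform. So there are $g$ or more marks with probability at most
\[
\delta=g^62^{-N}+\binom{g^6}{g}N^{-g}\le g^62^{-N}+2^{-g}.
\]
A segment takes any given value without being marked with conditional probability at most $2^{-gw}$. Summing over the possible sets of marks, the part of the distribution of $Y^*$ with fewer than $g$ marks has density $f\le(g^6+1)^g2^{g^2w}\le2^{g^3}$ relative to the uniform distribution. Thus $\|f\|_2\le2^{g^3/2}$. By Parseval's identity, adding $Z$ brings $f$ within $2^{-g^3/2}$ of a constant in $L_2$, and hence in $L_1$. The pad is therefore within $\delta+2^{-g^3/2}\le2^{1-g}$ of uniform.
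\end{proof}

\subsection{\PRG{} Analysis}

Fix a good $\Gamma$ and a space-$S$ machine that reads $n\le R$ blocks of $N$ bits, starting in state $v_0$. In the following game, an adversary takes the place of the first $l-1$ pads.

\begin{definition}
A \emph{game at level} $l\in[D+1]$ starts by drawing $X=(T_l,\dots,T_{D+1})$ uniformly. Step $j\in[n]$ proceeds as follows.
\begin{enumerate}
\item A fresh key $z_j$ is drawn.
\item A randomized adversary sees $z_j$ and the \emph{history}, which consists of $X$ and everything generated in earlier steps. It outputs $e_j\in\bits^{2N}$ and a \emph{note} $\nu_j$ of $3(l-1)N$ bits.
\item Fresh $\sigma_l,\dots,\sigma_{D+1}$ and a fresh offset $o_j$ are drawn. The raw block is $r_j=e_j\oplus\pad_l\oplus\dots\oplus\pad_{D+1}$. The machine reads the block $y_j$ formed by bits $o_j+1,\dots,o_j+N$ of $r_j$, and moves from $v_{j-1}$ to $v_j$.
\end{enumerate}
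The game is \emph{$\rho$-weak} if $\bias(e_j\mid z_j)\le\rho$ for every $j$, conditioned on any history.
\end{definition}

The notes do not affect the machine. We use them to record which bits were predictable.

\begin{definition}
For $\cT\subseteq[n]$, the \emph{view} after step $j$ is
\[
\omega_j=\bigl(v_j,\;(v_{i-1},r_i,o_i,\nu_i)_{i\in\cT,\,i\le j}\bigr).
\]
A game is \emph{$(t,\delta)$-secure} if $(\omega_{j-1},\nu_j,r_j)$ is within $\delta$ of $(\omega_{j-1},\nu_j,U)$ for all $j\in[n]$ and all $\cT$ with $|\cT|\le t$.
\end{definition}

Note that $\omega_j$ is determined by $\omega_{j-1}$, $\nu_j$, $r_j$ and $o_j$.

\begin{lemma}\label{lem:game}
For $l\in[D+1]$, every $\rho_l$-weak game at level $l$ is $(t_l,N^{-t_l/2})$-secure.
\end{lemma}

The proof is by downward induction on $l$. Fix a $\rho_l$-weak game at level $l$, and write $\rho=\rho_l$ and $t=t_l$. If $l\le D$, assume the lemma at level $l+1$. We add flags and a stopping rule to the game.

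\paragraph{Flags.}
Let $p(0),p(1)$ be the conditional distribution of bit $b$ of $e_j$, given the history, $z_j$ and the earlier bits of $e_j$. If the bit takes the value $x$, use a fresh coin to set $\zeta_{j,b}=0$ with probability $\min\{p(0),p(1)\}/p(x)$, and set $\zeta_{j,b}=1$ otherwise. Given the same information, the earlier flags, and $\zeta_{j,b}=0$, the bit is uniform. Given only the history, the probability that $\zeta_{j,b}=1$ is $\bias_b(e_j\mid z_j)$.

Let $\lambda=\min\{1,2\rho\}$. Since the offset is uniform, for each $i\in[N]$ we have $\zeta_{j,o_j+i}=1$ with probability at most $\lambda$ given the history. Draw extra flags $\zeta'_{j,i}$ with fresh coins, whose probabilities depend only on the history, so that $\xi_{j,i}=\max\{\zeta_{j,o_j+i},\zeta'_{j,i}\}$ satisfies
\begin{equation}\label{eq:flag}
\Pr[\xi_{j,i}=1\mid\text{history before step }j]=\lambda.
\end{equation}
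Append $\zeta_j$ and $\zeta'_j$ to the note, which now has $3lN$ bits. The adversary ignores these additions.

\paragraph{Weights.}
Fix a time $J$ and a state $u$. For $j\le J$ and $0\le i\le N$, start the machine before block $j$ in state $v_{j-1}$, and give it the first $i$ bits of $y_j$ followed by uniform bits. Let $p_{j,i}(u)$ be the probability that it is in state $u$ after block $J$. Thus $p_{j,N}=p_{j+1,0}$, and $p_{J,N}(u)$ is the indicator of $v_J=u$. For $i\in[N]$ put
\[
q_{j,i}(u)=\frac{p_{j,i}(u)}{p_{j,i-1}(u)}-1,\qquad \phi_{j,i}(u)=\max\{\ln(1+q_{j,i}(u)),\,-N\},
\]
with $q_{j,i}(u)=0$ if the denominator vanishes. The dependence on $J$ is suppressed. The two possible values of the $i$th bit give opposite values of $q_{j,i}(u)$, which lie in $[-1,1]$. For $j_0<J$ let
\[
K_{j_0,J}=\sum_{j_0<j\le J}\ \sum_{i\in[N]}\xi_{j,i}\,\phi_{j,i}(v_J).
\]

\paragraph{The stopped game.}
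The game \emph{stops} at the end of the first step $J$ such that $K_{j_0,J}>5\rho S$ for some $0\le j_0<J$. The remaining steps are still played, but with a fresh uniform $e_j$ and with the adversary's note set to zero. Flags are drawn as before, so~\eqref{eq:flag} continues to hold. Let $\cR_j$ be the event that the game has not stopped by the end of step $j$. The next three lemmas concern this stopped game, with its longer notes.

\begin{lemma}\label{lem:info}
For every $\cT$ with $|\cT|\le t$ and every $j$, there is a probability distribution $\pi$ on views such that for all $\omega$ and $x$,
\[
\Pr[\omega_j=\omega,\ \cR_j\mid X=x]\le2^{16t\rho S}\,\pi(\omega).
\]
\end{lemma}

\begin{proof}
Fix $j_0<J$, a state $u$, and the history through step $j_0$. Expose each later step in the following order. First reveal the key, $\sigma_l,\dots,\sigma_{D+1}$, the offset and the extra flags. This determines the pads. Then go through the adversary's string, revealing each flag just before its bit. Finally reveal the rest of the note. In this order, an output bit with $\xi=0$ is uniform given everything revealed before it.

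Follow the quantity $p(u)\exp(-\sum\xi\,\phi(u))$ as the output bits are revealed, where the sum is over the bits revealed since step $j_0$. A bit with $\xi=0$ multiplies it by $1+q(u)$, which has conditional mean one. A bit with $\xi=1$ multiplies it by $(1+q(u))\exp(-\phi(u))\le1$. So it is a supermartingale, and
\[
\Pr[v_J=u,\ K_{j_0,J}\le5\rho S\mid\text{history through step }j_0]\le\exp(5\rho S)\,p_{j_0+1,0}(u).
\]
The last factor is the probability of moving from $v_{j_0}$ to $u$ on uniform input.

The states listed in $\omega_j$ divide the first $j$ steps into at most $t+1$ intervals. Apply the bound to each interval in turn. Given $X=x$, the probability of $\cR_j$ together with any given sequence of listed states is at most $\exp(5(t+1)\rho S)\le2^{15t\rho S}$ times the probability of that sequence on uniform input. The rest of the view has at most $t(3l+3)N\le t\rho S$ bits. Let $\pi$ draw the states as on uniform input, and the rest uniformly.
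\end{proof}

\begin{lemma}\label{lem:secure}
The stopped game is $(t,R^{-6t})$-secure.
\end{lemma}

\begin{proof}
Fix $\cT$ with $|\cT|\le t$.

\emph{Case $l=D+1$.} If $\cR_{j-1}$ fails, then $r_j$ is uniform and independent of $(\omega_{j-1},\nu_j)$. To handle $\cR_{j-1}$, let $W=(\omega_{j-1},e_j,\nu_j)$. The pair $(e_j,\nu_j)$ has at most $\rho S$ bits. So Lemma~\ref{lem:info} gives a distribution $\pi'$ with $\Pr[W=\theta,\ \cR_{j-1}\mid X=x]\le2^{17t\rho S}\pi'(\theta)$ for all $\theta,x$. The values $\theta$ with $\Pr[W=\theta,\ \cR_{j-1}]\le2^{-N}\pi'(\theta)$ contribute probability at most $2^{-N}$. Given $\cR_{j-1}$ and any other value, Bayes' rule shows that $X=T_{D+1}$ has deficiency at most $17t\rho S+N\le\Delta_{D+1}-3N$. By Lemma~\ref{lem:final}, the error is at most $2^{-N}+2^{1-g}$. This is below $R^{-6t}$ because $t\le\polylog R$.

\emph{Case $l\le D$.} Write $X=(T_l,X')$ and $e'_j=e_j\oplus\pad_l$. Take $\pi$ from Lemma~\ref{lem:info} for time $j-1$. Call $(\omega,x')$ \emph{exceptional} at step $j$ if
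\[
\Pr[\omega_{j-1}=\omega,\ \cR_{j-1}\mid X'=x']\le2^{-N}\pi(\omega).
\]
The probability that $\cR_{j-1}$ holds and $(\omega_{j-1},X')$ is exceptional is at most $2^{-N}$. Given $\cR_{j-1}$ and a pair that is not exceptional, $T_l$ has deficiency at most $16t\rho S+N\le\Delta_l$. Under this conditioning, Lemma~\ref{lem:select} gives $\bias(e'_j\mid z_j)\le\rho_{l+1}$. Given any pair and the failure of $\cR_{j-1}$, the bias is zero.

We define an adversary at level $l+1$, where the tables are $X'$. At step $j$ it computes the view $\omega_{j-1}$ of its own game. It draws a status bit from the distribution that the indicator of $\cR_{j-1}$ has in the stopped game given $(\omega_{j-1},X')$. It then draws its output from the distribution that $(e'_j,\nu_j)$ has in the stopped game given $\omega_{j-1}$, $X'$, the status and $z_j$. In both games, $z_j$ is independent of the view, $X'$ and the status. In both games, $r_j$ and $\omega_j$ are obtained from $(\omega_{j-1},X',z_j,e'_j,\nu_j)$ by the same random map. By induction on $j$, the tuple $(X',\omega_{j-1},\nu_j,r_j)$ has the same distribution in the two games.

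Modify this adversary so that it outputs a uniform string and a zero note whenever the status is $1$ and the pair is exceptional, or the required conditional distribution is undefined. The modified game can be coupled with the unmodified one except with probability $n2^{-N}$. It is $\rho_{l+1}$-weak, because the bias is at most $\rho_{l+1}$ even when the status is revealed. Its notes have $3lN$ bits, and $t\le t_{l+1}$. By the induction hypothesis, the error for $\cT$ in the stopped game is at most
\[
N^{-\kappa t/2}+2n2^{-N}\le R^{-7t}+2n2^{-N}\le R^{-6t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stop}
The game stops with probability at most $2n^2N^{-t}$.
\end{lemma}

\begin{proof}
Fix $j_0<J$. It suffices to show that $\Pr[K_{j_0,J}>5\rho S]\le2N^{-t}$. Sums below range over $j_0<j\le J$ and $i\in[N]$. Unless an argument is shown, $p$, $q$ and $\phi$ are evaluated at $u=v_J$. Their values in block $j$ are thus functions of $(v_{j-1},y_j,v_J)$.

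Put $\delta=nR^{-6t}$. We use the following consequence of Lemma~\ref{lem:secure}.
\begin{quote}
$(*)$ Let $\cT\subseteq[J]$ with $|\cT|\le t$, and let $j^*\in[J]$. Consider the tuple formed by $v_J$, the pairs $(v_{j-1},y_j)$ for $j\in\cT$, and the flags $\xi_j$ for $j\in\cT$ with $j\le j^*$. Its distribution changes by at most $\delta$ if $y_{j^*},\dots,y_J$ are replaced by fresh uniform blocks and the states are recomputed.
\end{quote}
To see this, replace the raw blocks one at a time, from $J$ down to $j^*$. The two distributions compared at step $j$ are images of $(\omega_{j-1},\nu_j,r_j)$ and $(\omega_{j-1},\nu_j,U)$ under the same random map. Taking $j^*=1$ compares the states and blocks with those on uniform input.

\emph{The total weight.} On uniform input, $p_{j,i}(\cdot)$ is the conditional distribution of $v_J$. Therefore $p_{j,i}<\exp(-N)\,p_{j,i-1}$ has probability at most $\exp(-N)$. Likewise, $p_{j_0+1,0}<\exp(-2S)$ has probability at most $2^S\exp(-2S)\le\exp(-N)$. By $(*)$ and a union bound, in the stopped game none of these events occurs, except with probability $(nN+1)(\exp(-N)+\delta)\le N^{-t}$. When none occurs, the sum $\sum\phi_{j,i}$ telescopes to $\ln(1/p_{j_0+1,0})\le2S$, and so
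\begin{equation}\label{eq:split}
K_{j_0,J}\le4\rho S+M,\qquad\text{where } M=\sum_jM_j,\quad M_j=\sum_i(\xi_{j,i}-\lambda)\phi_{j,i}.
\end{equation}
It remains to bound $\E M^t$. Recall that $t$ is even.

\emph{Products over distinct steps.} Let $\Sigma$ be the sum of $M_{j_1}\cdots M_{j_t}$ over all ordered tuples of distinct indices. For one such tuple, apply $(*)$ with $j^*$ its largest index. After the replacement, condition on the history before step $j^*$ and on the fresh blocks. This fixes everything in the product except the flags $\xi_{j^*}$. By~\eqref{eq:flag}, the product has mean zero. Since $|M_j|\le N^2$, in the stopped game we have
\[
|\E\Sigma|\le n^t\cdot2N^{2t}\delta\le1.
\]

\emph{The sum of squares.} Let $V=(\sum_jM_j^2)^{1/2}$ and $H(u)=\sum q_{j,i}(u)^2$, and write $H=H(v_J)$. Treating $q\ge-1/2$ and $q<-1/2$ separately gives $|\phi_{j,i}|\le2N|q_{j,i}|$. By Cauchy--Schwarz, $V^2\le4N^3H$. For $|x|\le1$ we have
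\[
\tfrac12\bigl(\sqrt{1+x}+\sqrt{1-x}\bigr)\le1-x^2/8\le\exp(-x^2/8).
\]
Hence, on uniform input and for fixed $u$, the quantity $\sqrt{p(u)}\exp(\sum q(u)^2/8)$ is a supermartingale, where the sum is over the bits read since step $j_0$. It starts at a value at most one. Summing over $u$ gives $\E\exp(H/8)\le2^S$, so $\Pr[H/8>S+x]\le\exp(-x)$ for $x\ge0$. It follows that $\E H^{t/2}\le(8(S+t))^{t/2}\le(16S)^{t/2}$ on uniform input. Now $H^{t/2}$ is a sum of at most $(nN)^{t/2}$ products with values in $[0,1]$, and $(*)$ applies to each of them. In the stopped game, therefore,
\[
\E H^{t/2}\le(16S)^{t/2}+(nN)^{t/2}\delta\le(17S)^{t/2}.
\]

\emph{The moment.} The expansion of an elementary symmetric polynomial in power sums reads
\[
\Sigma=\sum_{\tau}\operatorname{sgn}(\tau)\prod_{\text{cycles }C\text{ of }\tau}\ \sum_jM_j^{|C|},
\]
where $\tau$ ranges over the permutations of $[t]$. The identity contributes $M^t$. At most $t^b$ permutations move exactly $b$ points, and each contributes at most $V^b|M|^{t-b}$ in absolute value. Thus
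\[
|\Sigma-M^t|\le\sum_{b=2}^t(tV)^b|M|^{t-b}\le\tfrac12\max\{|M|,2tV\}^t,
\]
which gives $M^t\le2\Sigma+(2tV)^t$. The bounds above now yield $\E M^t\le(20\,tN^{3/2}\sqrt S)^t$. Since $\rho\ge N^{-2}$ and $S\ge N^{10}$, Markov's inequality gives
\[
\Pr[M>\rho S]\le(20\,tN^{-3/2})^t\le N^{-t}.
\]
Together with~\eqref{eq:split}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Apart from the flags, the stopped game agrees with the original game until it stops. By Lemmas~\ref{lem:secure} and~\ref{lem:stop}, the original game is $(t,\,R^{-6t}+4n^2N^{-t})$-secure. This error is at most $N^{-t/2}$, because $N^{t/2}\ge R^7$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
For a good $\Gamma$, the block generator is the game at level $1$ with $e_j=0$, and this game is $1$-weak. Lemma~\ref{lem:game} with $\cT=\emptyset$ shows that $(v_{j-1},y_j)$ is within $N^{-\kappa/2}$ of $(v_{j-1},U)$ for each $j$. By a hybrid argument, the error is at most $nN^{-\kappa/2}\le R^{-c-1}$. The probability that $\Gamma$ is not good adds at most $R^{-c-1}$.
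\end{proof}

\section{Derandomizing Linear Sketches with \PRG}

Let $x\in\mathbb Z^d$ be given by a turnstile stream, with entries bounded by a fixed polynomial in $d$ at all times. The word size is $\Theta(\log d)$. Consider a random matrix $\Pi$ with independent columns, where column $i$ is determined by $i$ and $b\le\poly(d)$ uniform words. Suppose that $\Pi x$ is stored exactly in $S$ bits for every such $x$. Suppose also that, given these $b$ words, an update to coordinate $i$ takes time $\tau$ and space $O(S)$.

\begin{theorem}\label{thm:sketch}
For all constants $\varepsilon,c>0$ there is a turnstile algorithm that uses $O(S+d^{\varepsilon})$ bits, including its randomness, and has update time $O(\tau+b\log\log d)$, provided an update reads each of its $b$ words once. For every fixed stream, the distribution of its final sketch is within $d^{-c}$ of that of $\Pi x$.
\end{theorem}

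\begin{proof}
We follow Indyk~\cite{Ind06}. Apply Theorem~\ref{thm:main} with $R=bd$, $k=\log R$, and a constant $\varepsilon'$ such that $R^{\varepsilon'}\le d^{\varepsilon}$. Use the $i$th group of $b$ output words for column $i$, computing each word when it is read. This gives the space and time bounds. For the final vector $x$, consider the machine that reads the groups in order and adds $x_i$ times column $i$ to the sketch. It uses space $O(S)$, and by linearity its final state is the sketch computed in the stream. \PRG{} fools this machine with error $R^{-c}\le d^{-c}$.
\end{proof}

Here the $b$ words are read in order, or else counted in the $O(S)$ working space. Any estimate computed from the sketch alone keeps its guarantee, with the failure probability increased by at most $d^{-c}$.

\section{Time Lower Bound for Exponentially Small Error}

The following form of Siegel's argument~\cite{Sie04} counts only probes to the seed, and the probes may be adaptive.

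\begin{theorem}\label{thm:lower}
Suppose that a generator maps $m$ uniform words to $R$ words, and that each output word is computed with at most $\tau$ probes. Let $1\le a\le m$ be an integer. If the generator fools all two-state machines with error less than $2^{-aw-1}$, then
\[
\tau\ge\min\Bigl\{\frac a2,\ \frac{\log(R/(2a))}{\log(2m/a)}\Bigr\}.
\]
\end{theorem}

\begin{proof}
Suppose not, and fix any seed. A random set of $a$ seed positions contains all the probes made for a given output with probability at least $(a/(2m))^{\tau}>2a/R$. So some set $I$ of $a$ positions contains all the probes for some $2a$ outputs. Every seed that agrees with the fixed one on $I$ gives these outputs the same values. A two-state machine can test for those values. It accepts the generator's output with probability at least $2^{-aw}$, and a uniform string with probability $2^{-2aw}$. The difference is at least $2^{-aw-1}$, a contradiction.
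\end{proof}

Let $R^{\varepsilon}\le S\le R^{1-\varepsilon}$ and $k\le\log R$. For a seed of $O(R^{1/k}S)$ bits and error $2^{-\Omega(S)}$, we can take $a=\Theta(S/w)$ and obtain $\tau=\Omega(k)$. Thus no generator with the error of HashPRG attains the trade-off of Theorem~\ref{thm:main}.

\end{document}
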